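\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\id{\textnormal{id}}
\def\1{{\bf 1}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Ex{{\bf E}}
\def\cone{\textnormal{cone}}

\begin{document}

\title[The central limit theorem for bicombable functions]{A counting proof of the central limit theorem for bicombable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Fujiwara proved that a bicombable function on a non-elementary word-hyperbolic group obeys a central limit theorem, with algebraic mean and variance. We give a short proof which uses no boundary theory, no ergodic theory, and no limit theorem for Markov chains.

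A pigeonhole argument shows that each maximal component of the automaton spells every element of the group, up to bounded error. The rest is linear algebra. The same method applies to the uniform measure on spheres.
\end{abstract}

\maketitle

\section{Introduction}

Many functions on a word-hyperbolic group $G$ can be evaluated by feeding a geodesic word to a finite automaton and adding up integers attached to the states it visits. Calegari and Fujiwara \cite{CF} call such a function {\em bicombable} if, in addition, multiplication by a generator on either side changes its value by a bounded amount. They show that the class contains homomorphisms to $\Z$, word lengths, and the counting quasimorphisms of Epstein and Fujiwara.

Their main theorem describes the value $\overline{\phi}_n$ of a bicombable function $\phi$ on an element of length $n$, drawn at random from a measure $\widehat{\nu}$ of Patterson--Sullivan type. It says that
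$$n^{-1/2}(\overline{\phi}_n - nE) \to N(0,\sigma)$$
in distribution, where $E$ is an explicit average over the states of the automaton, and both $E$ and $\sigma \ge 0$ are algebraic. Our purpose is to give an elementary and self-contained proof of this statement (Theorem~\ref{clt}).

\medskip

The difficulty is that the automaton may have several strongly connected components with the same growth rate as $G$. Each of these {\em maximal} components might produce its own mean and variance. The argument of \cite{CF}, also presented in \cite{Calegari}, starts from Coornaert's growth estimate \cite{Coornaert} and builds a Markov chain on each maximal component. It applies Markov's central limit theorem to each chain, and uses the ergodic theorem to read the mean and variance off a typical ray. Finally it compares rays from different components, using the ergodicity of the action of $G$ on its boundary.

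We replace all of this by two steps. Let $W$ be the set of elements spelled by paths in one maximal component.
\begin{enumerate}
\item Fix $g \in G$. There are so many nearly geodesic products $agb$, with $a \in W$ and $b \in G$, that two of them must coincide, say $agb = a'gb'$, with $a'$ much longer than $a$. Then $g$ runs alongside a piece of $a'$. So every element of $G$ lies in $W$, up to bounded factors on the left and right.
\item Let $M_t$ be the transition matrix of the automaton, weighted so as to compute $e^{t\phi}$. By the first step, the powers of the whole matrix $M_t$ are bounded by those of the leading eigenvalue of any one maximal component. The Cayley--Hamilton theorem then deforms the eigenvector defining $\widehat{\nu}$ to an eigenvector of $M_t$. This gives the moment generating function of $\overline{\phi}_n$ up to a factor $1+O(t)$.
\end{enumerate}
We quote only the basic geometry of hyperbolic groups (thin triangles, the Morse Lemma, exponential growth), the Perron--Frobenius theorem, and the continuity theorem for moment generating functions.

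\medskip

Several of the ideas come from earlier work. The conclusion of the first step is known. Gou\"ezel, Math\'eus and Maucourant \cite{GMM} deduce it from the growth quasi-tightness theorem of Arzhantseva and Lysenok \cite{AL}. Gekhtman, Taylor and Tiozzo \cite{GTT} call a form of it {\em thickness}, and combine it with limit theorems for random walks and suspensions to prove central limit theorems for displacement functions. Cantrell \cite{Cantrell_mixing} and Cantrell--Pollicott \cite{CP} use it to compare weighted growth rates of components. In their setting of strongly hyperbolic metrics, they also show that the pressure functions of maximal components coincide, by way of the Mineyev flow. Cantrell \cite{Cantrell_laws} extended the theorem of \cite{CF} to the uniform measure, with an error term, using transfer operators and the comparison of components from \cite{CF}.

Inserting a fixed element into words and comparing Poincar\'e series is a familiar way to prove growth tightness; see \cite{DPPS} and \cite{Yang}. Our first step is a pared-down form of that method. Since no gap between growth rates is needed, a single insertion suffices, and no connecting elements are required. Extracting a Gaussian from a perturbed eigenvalue is classical; see \cite{Nagaev} and \cite{Hwang}. What we add is the short count in the first step, and the direct passage from it to the theorem in the second.

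\medskip

Definitions and standard facts are collected in \S~\ref{background_section}. The two steps are carried out in \S~\ref{component_section} and \S~\ref{distribution_section}. In \S~\ref{uniform_section}, which is not needed for the main theorem, we treat the uniform measure.

\section{Geodesics and digraphs}\label{background_section}

\subsection{Hyperbolic groups}

Throughout, $G$ is a non-elementary word-hyperbolic group, and $S$ is a finite set generating $G$ as a semigroup. A word $w$ in $S$ has length $|w|$ and represents an element $\overline{w} \in G$. Its prefix of length $i$ is $w_i$, and we regard $w$ as a path through the points $\overline{w_i}$. The word length of $g \in G$ is $|g|$, and $G_n$ is the set of elements of length $n$.

We do not assume that $S$ is symmetric. Put
$$\kappa = \max_{s \in S}|s^{-1}|, \qquad d(x,y) = \max(|x^{-1}y|,|y^{-1}x|).$$
Then $d$ is a left-invariant metric, bilipschitz to the word metric of $S \cup S^{-1}$, and $|x^{-1}y| \le d(x,y) \le \kappa|x^{-1}y|$. For symmetric $S$ we have $\kappa=1$, and $d$ is the word metric. Let $B_D$ be the closed $d$-ball of radius $D$ about $\id$.

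We use three standard facts; see \cite{BH}. Geodesic triangles in the Cayley graph of $S \cup S^{-1}$ are uniformly thin. A quasigeodesic segment lies at bounded Hausdorff distance from any geodesic with the same endpoints, the bound depending only on the quasigeodesic constants (the Morse Lemma). Finally, $G$ contains a nonabelian free group, and so has exponential growth.

\begin{definition}
A word $w$ is a {\em $c$-geodesic} if $|w| \le |\overline{w}| + c$, and a {\em geodesic} if $|w| = |\overline{w}|$.
\end{definition}

\begin{lemma}\label{geometry_lemma}
The following hold.
\begin{enumerate}
\item There is an integer $\delta$ such that, in any triangle whose sides are translates of geodesics, every point of $G$ on one side is within $\delta$ of a point of $G$ on another side.
\item For every $c$ there is a $D$ such that any two $c$-geodesics $w,w'$ with $\overline{w} = \overline{w'}$ satisfy $d(\overline{w_i},\overline{w'_i}) \le D$ for all $i \le \min(|w|,|w'|)$.
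\end{enumerate}
\end{lemma}
\begin{proof}
Subwords of $c$-geodesics are $c$-geodesics, so $c$-geodesics are quasigeodesics with constants depending only on $c$. Thus (1) follows from thinness and the Morse Lemma.

In (2), the Morse Lemma gives a constant $D_0$ and, for each $i$, an index $j$ with $d(\overline{w_i},\overline{w'_j}) \le D_0$. The word lengths of these two points differ by at most $D_0$, and lie in $[i-c,i]$ and $[j-c,j]$. So $|i-j| \le D_0+c$, and we may take $D = D_0 + \kappa(D_0+c)$.
\end{proof}

\subsection{Combings and bicombable functions}

The next two definitions are those of \cite{CF}. Paths in digraphs are always directed, and $\gamma(0),\dots,\gamma(n)$ are the vertices of a path $\gamma$ of length $|\gamma|=n$.

\begin{definition}
Let $\Gamma$ be a finite digraph with an initial vertex $v_1$, and with edges labeled by $S$ so that edges leaving the same vertex have different labels. Let $L$ be the set of words spelled by paths from $v_1$. If $L$ consists of geodesics, exactly one for each element of $G$, then $L$ is a {\em combing}, and $\Gamma$ {\em parameterizes} $L$.
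\end{definition}

We discard any vertices that cannot be reached from $v_1$. The element of $G$ spelled by a path $\gamma$ is denoted $\overline{\gamma}$.

\begin{definition}\label{bicombable_definition}
A function $\phi:G \to \Z$ is {\em bicombable} with respect to $L$ if
\begin{enumerate}
\item for some $\Gamma$ parameterizing $L$ and some integer valued function $d\phi$ on its vertices, $\phi(\overline{\gamma}) = \sum_{i=0}^{|\gamma|} d\phi(\gamma(i))$ for all paths $\gamma$ from $v_1$; and
\item $\phi(sg)-\phi(g)$ and $\phi(gs)-\phi(g)$ are bounded over $s \in S$ and $g \in G$.
\end{enumerate}
\end{definition}

Fix such $\phi$, $\Gamma$ and $d\phi$. For a path $\gamma$ starting at any vertex, put
$$\Sigma(\gamma) = \sum_{i=1}^{|\gamma|} d\phi(\gamma(i)).$$

\begin{lemma}\label{path_lemma}
Every path $\gamma$ in $\Gamma$ spells a geodesic, and is determined by $\gamma(0)$ and $\overline{\gamma}$. The difference $\Sigma(\gamma) - \phi(\overline{\gamma})$ is bounded independently of $\gamma$.
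\end{lemma}
\begin{proof}
Fix a path from $v_1$ to each vertex, and let $\alpha$ be the one ending at $\gamma(0)$. Then $\alpha\gamma$ spells the unique word of $L$ representing $\overline{\alpha}\,\overline{\gamma}$, which proves the first sentence. Moreover $\Sigma(\gamma) = \phi(\overline{\alpha}\,\overline{\gamma}) - \phi(\overline{\alpha})$. Since there are finitely many $\alpha$, the second sentence follows from Definition~\ref{bicombable_definition}(2).
\end{proof}

\subsection{Weighted matrices and components}

Let $M(u,v)$ be the number of edges of $\Gamma$ from $u$ to $v$, and for real $t$ put
$$M_t(u,v) = M(u,v)\,e^{t\,d\phi(v)}.$$
The $(u,v)$ entry of $M_t^n$ is the sum of $e^{t\Sigma(\gamma)}$ over the paths of length $n$ from $u$ to $v$.

\begin{convention}
From now on $|t| \le 1$. We write $X \lesssim Y$ if $X \le KY$ for a constant $K$, and $X \asymp Y$ if $X \lesssim Y \lesssim X$. These constants, and those implied by $O(\cdot)$, never depend on $n$ or $t$.
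\end{convention}

A {\em component} of $\Gamma$ is a maximal strongly connected subgraph with at least one edge. For a suitable ordering of the vertices, $M_t$ is block triangular. It has an irreducible diagonal block $M_t^C$ for each component $C$, and its other diagonal blocks are zero.

By the Perron--Frobenius theorem \cite[Chapter~1]{Seneta}, the spectral radius $\lambda_C(t)>0$ of $M^C_t$ is a simple root of its characteristic polynomial, and has a positive eigenvector. Since the root is simple, it and the normalized eigenvector are smooth in $t$. Comparing this eigenvector with the constant vector $\1$ gives, for every vertex $v$ of $C$,
\begin{equation}\label{PF_estimate}
\sum_{\gamma \subset C,\ \gamma(0)=v,\ |\gamma|=n} e^{t\Sigma(\gamma)} \asymp \lambda_C(t)^n .
\end{equation}

Let $\lambda = \max_C \lambda_C(0)$ be the spectral radius of $M$. The cardinality $\#G_n$ is a row sum of $M^n$. Hence $\sum_{g \in G} z^{|g|}$ converges for $0<z<1/\lambda$, and $\lambda>1$ because $G$ has exponential growth.

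\begin{definition}
A component $C$ is {\em maximal} if $\lambda_C(0) = \lambda$.
\end{definition}

\section{Maximal components}\label{component_section}

Fix a maximal component $C$. Let $W \subset G$ be the set of elements spelled by paths in $C$, and let $W_n = W \cap G_n$. By Lemma~\ref{path_lemma} and \eqref{PF_estimate} with $t=0$,
\begin{equation}\label{lower_bound}
\#G_n \ge \#W_n \gtrsim \lambda^n .
\end{equation}
In particular, $\lambda$ is the growth rate of $G$. For $0<z<1/\lambda$, define the {\em weight} of a set $X \subset G$ to be the finite number
$$\zeta(X) = \sum_{x \in X} z^{|x|}.$$
By \eqref{lower_bound}, $\zeta(W) \to \infty$ as $z \to 1/\lambda$.

\subsection{Cancellation}

An element which cancels a long way against a given $y$ has only a few possible endings. Such elements therefore carry little weight.

\begin{lemma}\label{cancellation_lemma}
There is a constant $c$ such that, for all $y \in G$ and all $0<z<1/\lambda$,
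\begin{align*}
\zeta\bigl(\{a \in W : |ay| \ge |a|+|y|-c\}\bigr) &\ge \tfrac12\,\zeta(W), \\
\zeta\bigl(\{b \in G : |yb| \ge |y|+|b|-c\}\bigr) &\ge \tfrac12\,\zeta(G).
\end{align*}
\end{lemma}
\begin{proof}
Since $\lambda>1$, there is a positive integer $R$ such that $T = \kappa R+\delta$ satisfies
$$(T+1)\,\#B_\delta\,\lambda^{-R} \le \tfrac12 .$$
Put $c=2T$. Fix a geodesic for $y$, passing through $\id = y_0,y_1,\dots,y_{|y|}=y$.

Suppose that $a \in W$ and $|ay| < |a|+|y|-c$. Form a triangle with corners $\id$, $a$, $ay$ from a word for $a$ spelled in $C$, the fixed geodesic for $y$, and a geodesic $\beta$ for $ay$. Every point $q$ of $\beta$ satisfies $|a|+|y| \le |ay| + 2d(a,q)$, so $d(a,\beta)>T$. In particular $|a|>R$. Splitting off the last $R$ letters, we write
$$a=a'u, \qquad a' \in W, \quad |a'|=|a|-R, \quad |u|=R.$$
Then $d(a',\beta)>T-\kappa R=\delta$, so $d(a',ay_k) \le \delta$ for some $k$, by Lemma~\ref{geometry_lemma}(1). Here $k \le d(a,ay_k) \le T$. Thus $u^{-1}=a^{-1}a'$ is within $\delta$ of some $y_k$ with $k \le T$, which leaves at most $(T+1)\#B_\delta$ possibilities for $u$. The total weight of all such $a$ is therefore at most
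$$(T+1)\,\#B_\delta\, z^R\,\zeta(W) \le \tfrac12\,\zeta(W).$$

The second inequality is the mirror image. If $|yb|<|y|+|b|-c$, the same reasoning in the triangle $\id$, $y$, $yb$ gives $b=ub'$ with $|u|=R$ and $|b'|=|b|-R$, where $yu$ is within $\delta$ of some $y_k$ with $k \ge |y|-T$. Again there are at most $(T+1)\#B_\delta$ possibilities for $u$, so these $b$ have weight at most $\frac12\zeta(G)$.
\end{proof}

\subsection{Covering the group}

\begin{lemma}[Covering]\label{covering_lemma}
There is a constant $D$ such that $G_n \subset B_D W_n B_D$ for all $n$.
\end{lemma}
\begin{proof}
Let $c$ be as in Lemma~\ref{cancellation_lemma}, and let $D$ be the constant of Lemma~\ref{geometry_lemma}(2) for $2c$-geodesics. Fix $g \in G_n$. Call a pair $(a,b) \in W \times G$ {\em straight} if
$$|agb| \ge |a|+n+|b|-2c,$$
and let $F(x)$ be the number of straight pairs with $agb=x$. Apply Lemma~\ref{cancellation_lemma} first to choose $b$, with $y=g$, and then to choose $a$, with $y=gb$. Since $|agb| \le |a|+n+|b|$ and $z<1$, we obtain
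$$\sum_{x \in G} F(x)\,z^{|x|} \;\ge\; z^n \sum_{(a,b)\text{ straight}} z^{|a|+|b|} \;\ge\; \tfrac14\, z^n\,\zeta(W)\sum_{x \in G} z^{|x|}.$$
Letting $z \to 1/\lambda$ shows that $F$ is unbounded. Choose $x$ with $F(x) > n\,\#B_D$.

Each straight pair with $agb=x$ gives a $2c$-geodesic from $\id$ to $x$: a word for $a$ spelled in $C$, followed by geodesics for $g$ and $b$. Any two of these paths are within $D$ of each other at equal times. Since $a$ determines $b$, at most $\#B_D$ of the pairs can share a value of $|a|$. So $|a|$ takes more than $n$ values, and among the pairs there are $(a,b)$ and $(a',b')$ with $|a'| \ge |a|+n$.

At times $|a|$ and $|a|+n$, the first path is at $a$ and $ag$. Between these times the second path is still spelling $a'$, so it is at points $p$ and $pw$ with $w \in W_n$. Hence
$$g = (a^{-1}p)\cdot w\cdot\bigl((pw)^{-1}ag\bigr) \in B_D W_n B_D,$$
as required.
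\end{proof}

\section{Distribution of bicombable functions}\label{distribution_section}

\subsection{Bounded powers}

Let $\lambda(t)$ be the spectral radius of $M_t$, so that $\lambda(0)=\lambda$, and put $A_t = M_t/\lambda(t)$.

\begin{lemma}\label{bounded_lemma}
Every maximal component $C$ satisfies $\lambda_C(t)=\lambda(t)$. In particular, $\lambda(t)$ and $A_t$ are smooth in $t$. Moreover, $A_t^n$ is bounded uniformly in $n$ and $t$.
\end{lemma}
\begin{proof}
For any vertex $v$ of $\Gamma$, summing over paths $\gamma$ of length $n$, we have
$$\sum_{\gamma(0)=v} e^{t\Sigma(\gamma)}
\lesssim \sum_{g \in G_n} e^{t\phi(g)}
\lesssim \sum_{w \in W_n} e^{t\phi(w)}
\lesssim \sum_{\gamma \subset C} e^{t\Sigma(\gamma)}
\lesssim \lambda_C(t)^n .$$
The first and third inequalities come from Lemma~\ref{path_lemma}, and the last from \eqref{PF_estimate}. The second comes from Lemma~\ref{covering_lemma}, since $\phi(bwb')-\phi(w)$ is bounded for $b,b' \in B_D$ by Definition~\ref{bicombable_definition}(2).

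The left side is an arbitrary row sum of the non-negative matrix $M_t^n$. So the powers of $M_t/\lambda_C(t)$ are uniformly bounded, and $\lambda(t) \le \lambda_C(t)$. Equality holds because $\lambda_C(t)$ is an eigenvalue of $M_t$.
\end{proof}

\begin{lemma}\label{fixed_vector_lemma}
Suppose $A_0x=x$. Then there is a smooth family of vectors $x_t$ with $x_0=x$ and $A_tx_t=x_t$. Consequently $A_t^nx = x+O(t)$, uniformly in $n$.
\end{lemma}
\begin{proof}
Let $m$ be the number of maximal components. By Lemma~\ref{bounded_lemma}, each of them contributes an eigenvalue $1$ to $A_t$, so
$$\det(\xi I - A_t) = (\xi-1)^m q_t(\xi)$$
for a polynomial $q_t$ whose coefficients are smooth in $t$. At $t=0$ the eigenvalue $1$ is simple in each maximal block and absent from the other blocks, so $q_0(1) \ne 0$. Define
$$x_t = q_t(A_t)\,x/q_0(1).$$
Then $x_0=x$, and $(A_t-I)^mx_t=0$ by the Cayley--Hamilton theorem. A matrix with bounded powers has no nontrivial Jordan block with eigenvalue $1$, so $(A_t-I)x_t=0$. Finally,
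$A_t^nx-x = (A_t^n-I)(x-x_t) = O(t)$.
\end{proof}

\subsection{The measures $\widehat{\nu}$ and $\mu$}

We recall the two measures that appear in the theorem of \cite{CF}, and check that they are well defined. Since $A_0 = M/\lambda$ has bounded powers, its Jordan form shows that the limit
$$\Pi = \lim_{k \to \infty} \frac1k\sum_{i=0}^{k} A_0^i$$
exists and satisfies $A_0\Pi = \Pi A_0 = \Pi^2 = \Pi$. Let $\rho = \Pi\1$, and let $\ell$ be the row of $\Pi$ indexed by $v_1$. These are the vectors called $\rho(\1)$ and $\ell(v_1)$ in \cite{CF}. They are non-negative, and
$$M\rho=\lambda\rho, \qquad \ell M = \lambda\ell, \qquad \ell\rho = \rho(v_1) = \lim_{k \to \infty}\frac1k\sum_{i=0}^k \lambda^{-i}\,\#G_i .$$
The last quantity is positive by \eqref{lower_bound}.

\begin{definition}
The {\em stationary measure} is the probability measure on the vertices of $\Gamma$ given by $\mu(v) = \ell(v)\rho(v)/\rho(v_1)$.
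\end{definition}

For $g \in G$, let $v_g$ be the last vertex of the path from $v_1$ which spells $g$. Let $\cone(g)$ be the set of elements whose word in $L$ begins with the word for $g$.

\begin{definition}
The measure $\widehat{\nu}$ on $G_n$ is given by
$$\widehat{\nu}(g) = \lim_{k \to \infty}\frac1k \sum_{h \in \cone(g),\ |h| \le k}\lambda^{-|h|}.$$
\end{definition}

If $g \in G_n$, then $\cone(g)$ has $(M^i\1)(v_g)$ elements of length $n+i$. So the limit exists, and
\begin{equation}\label{nu_formula}
\widehat{\nu}(g) = \lambda^{-n}\rho(v_g).
\end{equation}
The total mass of $G_n$ is $(A_0^n\rho)(v_1) = \rho(v_1)$. A {\em $\widehat{\nu}$-random} element of $G_n$ is one with law $\widehat{\nu}/\rho(v_1)$.

\subsection{Central Limit Theorem}

Let $N(0,\sigma)$ be the centered normal law with standard deviation $\sigma$; for $\sigma=0$ this is the point mass at $0$. We use the following case of the continuity theorem for moment generating functions \cite{Curtiss}: if real random variables $X_n$ satisfy $\Ex\, e^{sX_n} \to e^{\sigma^2s^2/2}$ for every $s \in \R$, then $X_n \to N(0,\sigma)$ in distribution.

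\begin{theorem}[Calegari--Fujiwara]\label{clt}
Let $G$ be a non-elementary word-hyperbolic group, and let $\phi$ be bicombable with respect to a combing $L$. Let $\overline{\phi}_n$ be the value of $\phi$ on a $\widehat{\nu}$-random element of $G_n$, and let $E = \sum_v \mu(v)\,d\phi(v)$. Then there is $\sigma \ge 0$ such that
$$n^{-1/2}(\overline{\phi}_n-nE) \to N(0,\sigma)$$
in distribution. Moreover $E$ and $\sigma^2$ lie in the number field $\Q(\lambda)$, so $E$ and $\sigma$ are algebraic.
\end{theorem}
\begin{proof}
Put $P(t) = \log(\lambda(t)/\lambda)$. By \eqref{nu_formula} and Lemma~\ref{fixed_vector_lemma} with $x=\rho$,
\begin{equation}\label{mgf}
\Ex\, e^{t\overline{\phi}_n} = e^{t\phi(\id)}\,e^{nP(t)}\,\frac{(A_t^n\rho)(v_1)}{\rho(v_1)} = e^{nP(t)}\bigl(1+O(t)\bigr).
\end{equation}
Let $X_n = n^{-1/2}(\overline{\phi}_n - nP'(0))$. Fix $s \in \R$, substitute $t = sn^{-1/2}$ for large $n$, and expand $P$ to second order at $0$. This gives
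$$\Ex\, e^{sX_n} \to e^{P''(0)s^2/2}.$$
The Cauchy--Schwarz inequality gives $\Ex\, e^{X_n}\cdot\Ex\, e^{-X_n} \ge 1$, so $P''(0) \ge 0$. Hence $X_n \to N(0,\sigma)$ with $\sigma^2=P''(0)$.

Next we identify $P'(0)$. Lemma~\ref{fixed_vector_lemma} provides a smooth family $\rho_t$ with $\rho_0=\rho$ and $M_t\rho_t=\lambda(t)\rho_t$. Differentiate at $0$ and multiply on the left by $\ell$. Since $\ell M=\lambda\ell$, the terms containing the derivative of $\rho_t$ cancel, leaving
$$\lambda\sum_v \ell(v)\,d\phi(v)\,\rho(v) = \lambda'(0)\,\rho(v_1).$$
Thus $P'(0) = \lambda'(0)/\lambda = E$.

Finally, let $C$ be a maximal component. As $d\phi$ takes integer values, we have $\det(\xi I-M^C_t) = f(\xi,e^t)$ for some $f \in \Z[\xi,\eta,\eta^{-1}]$. The number $\lambda$ is a simple root of $f(\xi,1)$, so it is algebraic and $\partial_\xi f(\lambda,1) \ne 0$. Differentiating $f(\lambda(t),e^t)=0$ once and then twice at $0$, we solve for $\lambda'(0)$ and then $\lambda''(0)$ in $\Q(\lambda)$. Hence $P'(0)$ and $P''(0)$ lie in $\Q(\lambda)$.
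\end{proof}

\begin{remark}
The measure $\widehat{\nu}$ is constructed in \cite{CF} under the standing assumption that $G$ is non-elementary. We used this assumption only to know that $\lambda>1$. It cannot be dropped: the identity function on $\Z$ is bicombable, and takes the values $n$ and $-n$ with equal probability.
\end{remark}

\section{The uniform measure}\label{uniform_section}

A little more linear algebra gives the same limit law for the uniform measure. This is due to Cantrell \cite{Cantrell_laws}.

\begin{theorem}\label{uniform_clt}
Theorem~\ref{clt} holds, with the same $E$ and $\sigma$, when the element of $G_n$ is chosen uniformly.
\end{theorem}
\begin{proof}
The moment generating function is now
$$e^{t\phi(\id)}\,e^{nP(t)}\,\frac{(A_t^n\1)(v_1)}{(A_0^n\1)(v_1)},$$
and the denominator is bounded below by \eqref{lower_bound}. So the estimate \eqref{mgf}, and with it the theorem, will follow once we show that $A_t^nx = A_0^nx+O(t)$ for every complex vector $x$. Since $A_0$ has bounded powers, every vector is a sum of vectors of the following two kinds.

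Suppose first that $A_0x=\omega x$ with $|\omega|=1$. Let $p_C$ be the greatest common divisor of the lengths of the loops in $C$. By Perron--Frobenius \cite[Chapter~1]{Seneta}, the eigenvalues of $M_t^C$ of modulus $\lambda_C(t)$ are simple, and are the products of $\lambda_C(t)$ with the $p_C$-th roots of unity. So the proof of Lemma~\ref{fixed_vector_lemma} applies to $\omega^{-1}A_t$, with $m$ the number of maximal components for which $\omega^{p_C}=1$. It gives $A_t^nx=\omega^nx+O(t)$.

Suppose instead that $A_0^kx \to 0$ exponentially fast. Then by Lemma~\ref{bounded_lemma},
$$A_t^nx-A_0^nx = \sum_{k=0}^{n-1}A_t^{n-1-k}(A_t-A_0)A_0^kx = O(t),$$
which completes the proof.
\end{proof}

Two corollaries from \cite{CF} follow at once.

\begin{corollary}
For every $\epsilon>0$ there is a $K$ such that, for all large $n$, the inequality $|\phi(g)-nE| \le K\sqrt{n}$ holds for at least $(1-\epsilon)\#G_n$ elements $g \in G_n$. If $S$ is symmetric and $\phi$ is a quasimorphism, then $E=0$.
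\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem~\ref{uniform_clt}. In the second, inversion preserves $G_n$ and $\phi(g)+\phi(g^{-1})$ is bounded. Taking $\epsilon<1/2$, we find $g \in G_n$ such that the inequality holds for both $g$ and $g^{-1}$. So $2nE=O(\sqrt{n})$, and $E=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G. N. Arzhantseva and I. G. Lysenok, {\em Growth tightness for word hyperbolic groups}, Math. Z. {\bf 241} (2002), 597--611.

\bibitem{BH} M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. {\bf 319}, Springer, 1999.

\bibitem{Calegari} D. Calegari, {\em The ergodic theory of hyperbolic groups}, Contemp. Math. {\bf 597} (2013), 15--52; arXiv:1111.0029.

\bibitem{CF} D. Calegari and K. Fujiwara, {\em Combable functions, quasimorphisms, and the central limit theorem}, Ergodic Theory Dynam. Systems {\bf 30} (2010), 1343--1369; arXiv:0805.1755.

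\bibitem{Cantrell_laws} S. Cantrell, {\em Statistical limit laws for hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 374} (2021), 2687--2732; arXiv:1905.08147.

\bibitem{Cantrell_mixing} S. Cantrell, {\em Mixing of the Mineyev flow, orbital counting and Poincar\'e series for strongly hyperbolic metrics}, arXiv:2210.11558.

\bibitem{CP} S. Cantrell and M. Pollicott, {\em Central limit theorems for Green metrics on hyperbolic groups}, arXiv:2404.11512.

\bibitem{Coornaert} M. Coornaert, {\em Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. {\bf 159} (1993), 241--270.

\bibitem{Curtiss} J. H. Curtiss, {\em A note on the theory of moment generating functions}, Ann. Math. Statist. {\bf 13} (1942), 430--433.

\bibitem{DPPS} F. Dal'Bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, {\em On the growth of quotients of Kleinian groups}, Ergodic Theory Dynam. Systems {\bf 31} (2011), 835--851.

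\bibitem{GTT} I. Gekhtman, S. J. Taylor and G. Tiozzo, {\em Central limit theorems for counting measures in coarse negative curvature}, Compos. Math. {\bf 158} (2022), 1980--2013; arXiv:2004.13084.

\bibitem{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant, {\em Entropy and drift in word hyperbolic groups}, Invent. Math. {\bf 211} (2018), 1201--1255; arXiv:1501.05082.

\bibitem{Hwang} H.-K. Hwang, {\em On convergence rates in the central limit theorems for combinatorial structures}, European J. Combin. {\bf 19} (1998), 329--343.

\bibitem{Nagaev} S. V. Nagaev, {\em Some limit theorems for stationary Markov chains}, Theory Probab. Appl. {\bf 2} (1957), 378--406.

\bibitem{Seneta} E. Seneta, {\em Non-negative matrices and Markov chains}, 2nd ed., Springer, 1981.

\bibitem{Yang} W. Yang, {\em Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. IMRN (2019), 7259--7323; arXiv:1612.03648.

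\end{thebibliography}

\end{document}
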